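\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bd}{\stackrel{\rm bd}{\sim}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The bounded distance dichotomy]{A short proof of the bounded distance
dichotomy for hulls of repetitive Delone sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The hull of a repetitive Delone set with finite local complexity splits into
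either one or $2^{\aleph_0}$ bounded distance equivalence classes. This was
proved by Frettl\"oh, Garber and Sadun, and by Smilansky and Solomon, by means
of discrepancy estimates. We give a short proof that needs only the compactness
and the minimality of the hull.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A set $\Lambda \subset \R^d$ is a \emph{Delone set} if there are $r,R>0$ such
that distinct points of $\Lambda$ are at least $r$ apart (we say that $\Lambda$
is \emph{$r$-separated}) and every point of $\R^d$ lies within distance $R$ of
$\Lambda$. Delone sets $\Lambda$ and $\Lambda'$ are \emph{bounded distance
equivalent}, in short \emph{bde} or $\Lambda \bd \Lambda'$, if some bijection
$\phi \colon \Lambda \to \Lambda'$ satisfies $\sup_x \|\phi(x)-x\|<\infty$.
This is an equivalence relation, and a Delone set is bde to each of its
translates.

Early work on this relation was concerned with the sets that are bde to a
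lattice, which Laczkovich \cite{Lac} characterized by a discrepancy bound.
Later, aperiodic sets were compared with each other \cite{FG,FSS}, and it
turned out that sets which look the same locally need not be bde. Solomon
\cite{Solo} found substitutions that produce $2^{\aleph_0}$ mutually
inequivalent sets.

The natural setting for such comparisons is the \emph{hull} $\X_\Lambda$, the
closure of $\{\Lambda+t \mid t \in \R^d\}$ in the local (or ``big box'')
topology. Write $B_s$ for the closed ball of radius $s$ about the origin. In
this metrizable topology, $\Gamma_k \to \Gamma$ means that
\begin{equation} \label{eq:conv}
(\Gamma_k-t_k) \cap B_{s_k} = \Gamma \cap B_{s_k}
\quad \text{for some } t_k \to 0 \text{ and } s_k \to \infty.
\end{equation}
Translations act on $\X_\Lambda$ by homeomorphisms. If $\Lambda$ is
$r$-separated, then all elements of $\X_\Lambda$ are $r$-separated Delone sets.

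We say that $\Lambda$ has \emph{finite local complexity} (FLC) if, for each $s$,
the sets $(\Lambda-t) \cap B_s$ with $t \in \R^d$ fall into finitely many
translation classes. It is \emph{repetitive} if, for each $s$, every
sufficiently large ball contains some $t$ with
$(\Lambda-t) \cap B_s = \Lambda \cap B_s$. We use these two conditions only
through their textbook dynamical meaning, see \cite[Ch.~5]{BG} or
\cite[Thm.~3.2]{LP}.

\begin{fact} \label{fact:min}
The hull of a repetitive Delone set with FLC is a compact metric space, and it
is minimal: the translates of any one of its elements are dense in it.
\end{fact}

Our aim is a short proof of the following result.

\begin{thm}[\cite{FGS,SmSo}] \label{thm:main}
If $\Lambda \subset \R^d$ is a repetitive Delone set with FLC, then the number
of bde classes in $\X_\Lambda$ is either $1$ or $2^{\aleph_0}$.
\end{thm}

Frettl\"oh, Garber and Sadun \cite{FGS} state this for sets that have a density,
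and indicate how to remove that hypothesis. Smilansky and Solomon \cite{SmSo}
obtained it independently for all compact minimal spaces of Delone sets, with or
without FLC. Our proof covers that case as well.

Both papers use Hall's marriage theorem, directly or through Laczkovich's
criterion, to find large regions that contain too many or too few points. They
nest these regions according to an infinite binary word, and they estimate
boundary effects to make sure that the differences in the point counts survive
the nesting. The account in the recent survey \cite{SmSo2}, which starts as we
do from the assumption that there is more than one class, also builds on dense
and sparse patches.

We keep from these works the idea of indexing Delone sets by binary words, so
that words differing in infinitely many letters give inequivalent sets. However,
we nest neighborhoods in the hull instead of patches in $\R^d$. Then no points
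have to be counted, and the marriage theorem, densities, van Hove sequences and
boundary estimates all drop out. What remains is one diagonal argument of
Arzel\`a--Ascoli type (Lemma \ref{lem:closed}) and one short induction. The
latter is a variant of the classical construction behind Mycielski's theorem
\cite{Myc}, \cite[Thm.~19.1]{Kec}, although we do not use that theorem. A
related dichotomy, for coarse quasi-isometry types of leaves in foliated spaces,
was obtained with Baire category methods by \'Alvarez L\'opez and Candel
\cite{AC}.

The earlier work also tells which of the two alternatives holds.

\begin{prop}[\cite{FG,FGS,SmSo}] \label{prop:lattice}
In Theorem \ref{thm:main}, the number of classes is $1$ if and only if $\Lambda$
is bde to a lattice.
\end{prop}

The proof of Theorem \ref{thm:main} does not depend on this supplement. We
recover it separately in Section \ref{sec:lattice}.

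\section{Auxiliary results} \label{sec:aux}

For $c \ge 0$, call two Delone sets \emph{$c$-close}, and write
$\Gamma \sim_c \Gamma'$, if some bijection $\Gamma \to \Gamma'$ moves every
point by at most $c$. This relation is symmetric and gets weaker as $c$ grows.
Two sets are bde exactly if they are $n$-close for some $n \in \N$.

Suppose that $\Gamma_k \to \Gamma$. Then
\begin{enumerate}
\item[(a)] every $x \in \Gamma$ is the limit of some points $x_k \in \Gamma_k$;
\item[(b)] if points $x_k \in \Gamma_k$ converge, then their limit lies in
$\Gamma$.
\end{enumerate}
Indeed, by \eqref{eq:conv} we can take $x_k=x+t_k$ for large $k$ in (a), while in
(b) the point $x_k-t_k$ lies in the closed set $\Gamma$ for large $k$.

The only lemma needed for Theorem \ref{thm:main} says that $c$-closeness passes
to limits.

\begin{lem} \label{lem:closed}
Let $\Gamma_k \to \Gamma$ and $\Gamma'_k \to \Gamma'$, where all sets are
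$r$-separated Delone sets. If $\Gamma_k \sim_c \Gamma'_k$ for all $k$, then
$\Gamma \sim_c \Gamma'$.
\end{lem}

\begin{proof}
Let $\phi_k \colon \Gamma_k \to \Gamma'_k$ be bijections that move points by at
most $c$. Using (a), choose for each $x \in \Gamma$ points $x_k \in \Gamma_k$
tending to $x$, and for each $y \in \Gamma'$ points $y_k \in \Gamma'_k$ tending
to $y$. The sequences $(\phi_k(x_k))_k$ and $(\phi_k^{-1}(y_k))_k$ are bounded,
and there are countably many of them. So along a diagonal subsequence all the
limits
\[ \phi(x) := \lim_k \phi_k(x_k) \qquad \text{and} \qquad
   \psi(y) := \lim_k \phi_k^{-1}(y_k) \]
exist. By (b) they define maps $\phi \colon \Gamma \to \Gamma'$ and
$\psi \colon \Gamma' \to \Gamma$, and clearly $\|\phi(x)-x\| \le c$.

If $y=\phi(x)$, then the points $\phi_k(x_k)$ and $y_k$ of the $r$-separated set
$\Gamma'_k$ both tend to $y$, so they coincide for large $k$. Hence
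$\psi(y)=\lim_k x_k=x$. Thus $\psi \circ \phi$ is the identity, and by symmetry
so is $\phi \circ \psi$. Therefore $\phi$ is a bijection.
\end{proof}

\begin{exam}
It matters that $c$ is fixed. For $\Lambda=(-\N) \cup 2\N$, the translates
$\Lambda-2k$ are all bde to $\Lambda$, but their limit $2\Z$ is not. The hull of
this set has three bde classes, those of $\Lambda$, $\Z$ and $2\Z$, so
repetitivity cannot be omitted from Theorem \ref{thm:main}; compare
\cite[\S 1]{SmSo}.
\end{exam}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

The idea is this. If the hull contains two inequivalent sets, then by minimality
every non-empty open subset of the hull contains a translate of each. These
translates are still inequivalent, so by Lemma \ref{lem:closed} they have
neighborhoods between which there is no $n$-close pair. Inside each of these
neighborhoods we repeat the step with $n+1$ in place of $n$.

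\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\Gamma_0,\Gamma_1 \in \X_\Lambda$ are not bde. To every finite word
$w$ over $\{0,1\}$ we assign a compact set $K_w \subseteq \X_\Lambda$ with
non-empty interior, in such a way that for all $n \ge 1$ and all words $v,w$ of
length $n-1$ (possibly equal),
\begin{enumerate}
\item[(i)] $K_{w0} \cup K_{w1} \subseteq K_w$;
\item[(ii)] no element of $K_{v0}$ is $n$-close to an element of $K_{w1}$.
\end{enumerate}

To the empty word we assign $\X_\Lambda$. Assume that $K_w$ has been defined for
all $w$ of length $n-1$. For each such $w$ and each $a \in \{0,1\}$, Fact
\ref{fact:min} provides a translate $\Gamma_{wa}$ of $\Gamma_a$ in the interior
of $K_w$. Let $K_{wa}$ be the closed ball in $\X_\Lambda$ of radius $\epsilon>0$
about $\Gamma_{wa}$. For given $v$ and $w$, condition (i) holds for all small
$\epsilon$. So does (ii), since otherwise some sequence of $n$-close pairs would
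converge to $(\Gamma_{v0},\Gamma_{w1})$, and Lemma \ref{lem:closed} would give
\[ \Gamma_0 \bd \Gamma_{v0} \bd \Gamma_{w1} \bd \Gamma_1. \]
There are finitely many pairs $v,w$, so one $\epsilon$ works for all of them.
This completes the induction.

For every infinite word $u=u_1u_2\cdots \in \{0,1\}^\N$, compactness and (i)
allow us to pick
\[ \Lambda_u \in \bigcap_{n \ge 1} K_{u_1 \cdots u_n}. \]
If $\Lambda_u \bd \Lambda_{u'}$, then these sets are $n$-close for all large $n$,
and (ii) forces $u_n=u'_n$ for all large $n$. So each bde class contains
$\Lambda_u$ for only countably many of the $2^{\aleph_0}$ words $u$, and there
are at least $2^{\aleph_0}$ classes. There cannot be more, because a compact
metric space has at most $2^{\aleph_0}$ elements.
\end{proof}

\begin{rem}
Let $\X$ be a space of Delone sets that is compact and minimal in the
Chabauty--Fell topology, as in \cite{SmSo}. This topology is metrizable and
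satisfies (a) and (b). Since $\X$ is the orbit closure of any one of its
elements, (a) shows that all its elements are $r$-separated with the same $r$.
Hence the proof above, and also the one in the next section, apply to $\X$
without change.
\end{rem}

\section{Proof of Proposition \ref{prop:lattice}} \label{sec:lattice}

Here we have to produce a bijection with a lattice. Following \cite{Lac}, we
obtain it from the marriage theorem in the form below, see \cite{Rado} or
\cite[\S 1]{SmSo2}. We write $N(F)$ for the set of neighbors of a set $F$ of
vertices, $\#$ for cardinality and $\mu$ for Lebesgue measure.

\begin{thm}[Hall, Rado] \label{thm:hall}
A locally finite bipartite graph has a perfect matching if $\#F \le \#N(F)$ for
every finite subset $F$ of either side.
\end{thm}

The next lemma is due to Dudko and Favorov \cite[Thm.~2]{DF}. We include a proof
by averaging.

\begin{lem} \label{lem:shift}
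Let $\Lambda$ be a Delone set and $c>0$. If $\Lambda-t \sim_c \Lambda$ for all
$t \in \R^d$, then $\Lambda$ is bde to a lattice.
\end{lem}

\begin{proof}
As $\Lambda$ is a Delone set, $\#(\Lambda \cap B_T)/\mu(B_T)$ tends to some
$\rho \in (0,\infty)$ along a sequence of radii $T \to \infty$. For a compact set
$E \subseteq B_s$ and $T>s$, the integral
\[ \int_{B_T} \#\big((\Lambda-t) \cap E\big)\,dt
   = \sum_{x \in \Lambda} \mu\big(B_T \cap (x-E)\big) \]
lies between $\mu(E)\,\#(\Lambda \cap B_{T-s})$ and
$\mu(E)\,\#(\Lambda \cap B_{T+s})$. These bounds differ by $O(T^{d-1})$, because
$\Lambda$ is separated. So the average of $\#((\Lambda-t) \cap E)$ over
$t \in B_T$ tends to $\rho\mu(E)$ along our sequence. By hypothesis, each of the
sets $\Lambda$ and $\Lambda-t$ has at most as many points in $E$ as the other
has in $E+B_c$. Averaging over $t$ gives
\begin{equation} \label{eq:avg}
\#(\Lambda \cap E) \le \rho\mu(E+B_c) \qquad \text{and} \qquad
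\rho\mu(E) \le \#\big(\Lambda \cap (E+B_c)\big).
\end{equation}

Put $L=\rho^{-1/d}\Z^d$ and $Q=[0,\rho^{-1/d}]^d$, and join $x \in \Lambda$ to
$z \in L$ whenever $x+B_c$ meets $z+Q$. The edges of this bipartite graph have
bounded length, so it is locally finite. By \eqref{eq:avg}, finite sets
$F \subset \Lambda$ and $G \subset L$ satisfy
\[ \#F \le \rho\mu(F+B_c) \le \rho\mu(N(F)+Q) = \#N(F), \qquad
   \#G = \rho\mu(G+Q) \le \#N(G). \]
Theorem \ref{thm:hall} now yields $\Lambda \bd L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lattice}]
Suppose that $\Lambda \sim_c L$ for a lattice $L$, and let $D$ be the diameter of
a fundamental parallelepiped of $L$. Every translate of $L$ is $D$-close to $L$,
so every translate of $\Lambda$ is $(c+D)$-close to $L$. By Lemma
\ref{lem:closed} the same is true for every element of $\X_\Lambda$. Hence there
is only one class.

Conversely, suppose that there is only one class. Then the sets
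$\{\Gamma \in \X_\Lambda \mid \Gamma \sim_n \Lambda\}$, $n \in \N$, cover
$\X_\Lambda$. They are closed by Lemma \ref{lem:closed}, so by Baire's theorem
one of them, say the $n$-th, contains a non-empty open set $U$. By minimality the
translates of $U$ cover $\X_\Lambda$, and by compactness finitely many of them,
$U+t_1,\ldots,U+t_m$, suffice. Thus every element of $\X_\Lambda$, and in
particular every translate of $\Lambda$, is $c$-close to $\Lambda$ with
$c=n+\max_i \|t_i\|$. By Lemma \ref{lem:shift}, $\Lambda$ is bde to a lattice.
\end{proof}

\end{document}
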